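\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\HFK}{\mathit{HFK}^-}
\DeclareMathOperator{\pb}{pb}

\begin{document}
\title{Exotic surfaces in the four-ball with distant pseudo-bridge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pairs of connected ribbon surfaces in the 4-ball which are topologically isotopic rel boundary, but whose pseudo-bridge numbers differ by an arbitrarily large amount. One surface in each pair has a single local minimum, and has the least pseudo-bridge number possible in its genus. For the other, the number of local minima required grows linearly with the genus. The obstruction is torsion in the knot Floer map of the doubled surface. We compute it using a cobordism between cables of torus knots which is sharp for two different genus bounds.
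\end{abstract}
\maketitle

\section{Introduction}

A trisection of a 4-manifold \cite{GK} has a genus, and a bridge trisection of a knotted surface \cite{MZ} has a bridge number. Minimising these integers produces smooth invariants, and a basic problem is to decide how far they can be from topological invariants. Lambert-Cole and Meier \cite{LM} observed that if trisection genus were additive, it would agree on homeomorphic closed oriented 4-manifolds. In the other direction, an exotic 4-sphere, such as those announced in \cite{OAI}, must have positive trisection genus. Relative trisections of exotic pairs with boundary have been studied by Takahashi \cite{Tak}. However, we know of no earlier family of exotic pairs, of connected manifolds or of connected surfaces, on which such an invariant has been shown to differ by an unbounded amount. The usual lower bounds come from algebraic topology or from the boundary, so they apply equally to both members of a pair.

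In this paper we give such a family for surfaces in the 4-ball. Bridge trisections were extended to surfaces with braided boundary by Meier \cite{Mei}. Fushida-Hardy \cite{FH} then introduced \emph{pseudo-bridge trisections}, which drop the braiding condition in order to lower the complexity. We write $\pb(\K)$ for half the least number of bridge points of $\K$, taken over pseudo-bridge positions in the trivial pseudo-trisection of $B^4$. A genus $g$ surface bounded by a knot always has $\pb(\K)\geq 2g+1$.

\begin{theorem}\label{main}
Let $p\geq 1$ and $g=10p+6$. There are connected ribbon surfaces $\K_0,\K_1\subset B^4$ of genus $g$, with the same boundary knot, which are topologically isotopic rel boundary and satisfy
$$\pb(\K_0)=2g+1,\qquad \pb(\K_1)\geq 2g+3p-19.$$
\end{theorem}

The gap is therefore asymptotically at least $15\%$ of $\pb(\K_0)$. It comes from a gap in the most classical measure of the complexity of a surface. Let $\mu(\K)$ be the least number of local minima of the radial function, among all surfaces $\K'$ in Morse position with $(B^4,\K')$ diffeomorphic to $(B^4,\K)$.

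\begin{theorem}\label{minima}
The surfaces of Theorem \ref{main} satisfy $\mu(\K_0)=1$ and $\mu(\K_1)\geq 2p-12$.
\end{theorem}

The lower bound allows any number of saddles and maxima. It cannot be deduced from the boundary knot or from the homeomorphism type of the exterior, since $\K_0$ shares both.

Exotic surfaces in $B^4$ were found by Juh\'asz--Miller--Zemke \cite{JMZ2} and Hayden \cite{Hay}, and Guth \cite{Gut} found exotic pairs with arbitrarily large stabilisation distance. These results separate two surfaces without showing that one is much more complicated than the other. The work closest to our method is \cite{JMZ1}, where a doubling argument bounds the number of critical points of a cobordism by the torsion order of the knot Floer homology of its boundary. We use that doubling argument, but extract from it a bound which depends on the surface. This was suggested by Yasui's use of doubles to obstruct handle decompositions without 1-handles \cite{Yas}. We also borrow the idea that cabling lengthens torsion from \cite{HKP,Gut}, and the use of cobordism maps to count stabilisations from \cite{JZ}.

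The construction starts from a cobordism between the torus knots $T_{2,51}$ and $T_{3,31}$, of a kind studied by Feller \cite{Fel}. Let $G$ be a $p$-stranded cable of it, and let $G^\dagger$ be the reverse of $G$. The knot Floer map of $G$ hits the generator of the free part of its target. The map of $G^\dagger$ hits the generator of a torsion summand of length $2p-1$. Placing $G$ and $G^\dagger$ side by side gives a surface of large genus bounded by a slice knot, and the torsion shows that this genus cannot be removed without first adding many tubes. On the other hand, a slice disk can be stabilised to the same genus, and those stabilisations can be used to simplify it completely.

\subsection*{Conventions}
Everything is smooth unless described as topological. A \emph{surface} $\K\subset B^4$ is compact, connected, oriented and neatly embedded, and its boundary is a knot. It is a \emph{$\Z$-surface} if $\pi_1(B^4-\K)\cong\Z$. A \emph{stabilisation} of $\K$ is the result of attaching one orientable tube along an arc in the interior of $B^4$. A bar denotes the mirror image with reversed orientation, $\natural$ denotes boundary connected sum, and $I=[0,1]$. We write $\F=\Z/2\Z$.

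\subsection*{Organisation of the paper}
In section \ref{bridge} we bound the pseudo-bridge number in terms of $\mu$, and show how to lower it by stabilising. In section \ref{doubles} we bound $\mu$ using doubles, and review knot Floer cobordism maps. In section \ref{cobordism} we construct $G$ and carry out the main calculation. In section \ref{topological} we give a criterion for topological isotopy. In section \ref{proofs} we prove Theorems \ref{main} and \ref{minima}.

\section{The pseudo-bridge number}\label{bridge}
In this section we recall pseudo-bridge position and compare it with Morse position. We then describe a stabilisation which simplifies a pseudo-bridge position.

\subsection{Pseudo-bridge position}
The \emph{trivial pseudo-trisection} divides $B^4$ into three wedges $X_1,X_2,X_3$ around a standard disk. Each $X_i$ is a 4-ball, and each of $H_i=X_{i-1}\cap X_i$ and $Y_i=X_i\cap S^3$ is a 3-ball. These 3-balls meet along four disks, whose union is the 2-skeleton.

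\begin{defn}[\cite{FH}]
A surface $\K$ transverse to this decomposition is in \emph{pseudo-bridge position} if each $\K\cap X_i$ is a boundary parallel collection of disks, and each $\K\cap H_i$ and $\K\cap Y_i$ is a boundary parallel collection of arcs. We call such collections \emph{trivial}. The points of $\K$ on the 2-skeleton are the \emph{bridge points}.
\end{defn}

Let $f_i$ be the number of disks in $X_i$, and suppose there are $2n$ bridge points. They are the vertices of a trivalent cell structure on $\K$, so $\chi(\K)=f_1+f_2+f_3-n$. If $\K$ has genus $g$, this reads
\begin{equation}\label{euler}
n=2g-1+f_1+f_2+f_3.
\end{equation}
The \emph{pseudo-bridge number} $\pb(\K)$ is the least value of $n$ among pseudo-bridge positions of surfaces isotopic to $\K$. The isotopy may move the boundary. The knot $\partial\K$ cannot lie in a single $Y_i$, so at least two of the $f_i$ are positive. Hence $\pb(\K)\geq 2g+1$.

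\subsection{Comparison with Morse position}

\begin{prop}\label{lower}
Every pseudo-bridge position satisfies $\mu(\K)\leq f_i+f_j$ for $i\neq j$. Consequently
$$\pb(\K)\geq 2g-1+\tfrac32\mu(\K).$$
\end{prop}
\begin{proof}
Suppose two 4-manifolds containing surfaces are glued along a 3-ball $H$ which meets the surfaces in a trivial tangle. Choose a radial function $\rho$ on $H$, centred off the tangle, whose only critical point on each strand is one minimum. The function $\rho^2-t^2$ on $H\times[-1,1]$ expresses the gluing as a 1-handle disjoint from the surfaces, followed by a collar in which the surface has one saddle for each strand.

Apply this to $Z=X_1\cup X_2$. We see that $Z$ is a ball in which $\K\cap Z$ is built from $f_1+f_2$ minima by adding saddles. Next attach an external collar $C=S^3\times I$, containing $\partial\K\times I$, and apply the same observation to the gluing of $X_3$ to $C$ along $Y_3$. Read from the outside inwards, $X_3\cup C$ is a copy of $S^3\times I$ in which the surface has $f_3$ births followed by saddles. Read outwards, it has only saddles and maxima. Stacking it on $Z$ gives $\mu(\K)\leq f_1+f_2$.

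The other two inequalities follow by symmetry. Adding all three and using \eqref{euler} gives the last claim.
\end{proof}

\subsection{Simplifying by stabilisation}
In this subsection we work with positions disjoint from $X_3$, which we call \emph{positions of type $(f_1,f_2)$}. We may then ignore $X_3$ and regard $X_1,X_2$ as the two halves of $B^4$. They meet in a 3-ball $H$, and $H,Y_1,Y_2$ have a common boundary sphere $S$. The third sector is recovered as a small neighbourhood of a point of $S-\K$.

\begin{eg}\label{halfspun}
Let $J$ be a knot in $b$-bridge position. Removing a small ball about one bridge point leaves a knotted arc $J^\circ\subset B^3$. The product $J^\circ\times I\subset B^3\times I$ is a slice disk for $J\#\overline J$. The remaining part of the bridge sphere is a disk, and its product with $I$ cuts the slice disk into two trivial collections of $b$ disks. The tangle in $H$ consists of vertical arcs. The tangle in each $Y_i$ is made of two trivial tangles glued along a once-punctured disk, so it is trivial. This is a position of type $(b,b)$.
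\end{eg}

Positions of this kind have a description in terms of bands. Choose disjoint shadow arcs in $S$ for the tangle $\tau=\K\cap H$. A \emph{flat forest} consists of these arcs together with disjoint bands lying in $S$, attached along the interiors of the arcs, such that each component of the union is contractible. Identify $X_2$ with $H\times I$, and attach the bands to $\tau\times I$. The result is a trivial collection of disks, one for each component of the forest, and it meets $Y_2$ in a trivial tangle.

Conversely, $\K\cap X_2$ always arises from a flat forest. This is the correspondence between bridge trisections and banded bridge splittings in \cite[Section 3]{MZ}, applied to one sector. It rests on the facts that bridge splittings of unlinks are standard, and that a trivial collection of disks is determined by its boundary. Thus $\K$ is obtained from the $f_1$ disks in $X_1$ by attaching the bands of the forest. In particular it is ribbon, with $f_1$ minima.

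\begin{lem}\label{reduce}
Suppose $\K$ has a position of type $(f_1,f_2)$.
\begin{enumerate}
\item $\K$ has a position of type $(f_1,f_2+1)$.
\item If $f_2\geq2$, some stabilisation of $\K$ has a position of type $(f_1,f_2-1)$.
\end{enumerate}
The same statements hold with the two sectors exchanged.
\end{lem}
\begin{proof}
Fix a flat forest. Push a short subarc of $\tau$, away from the bands, through $S$ into $Y_1$. This is an isotopy of the banded link in $\partial X_1$. It adds a small arc to the tangle in $Y_1$, which remains trivial, and it cuts one shadow arc in two. This proves (1).

For (2), note that the complement of the forest in $S$ is connected. We can therefore add a band $w\subset S$ joining two different components. Each foot of $w$ can be placed on either side of its arc, so we can make $w$ compatible with the orientation of $\K$. Let $a$ be the arc containing one foot of $w$. Add a second small band $w^*\subset S$ on the opposite side of $a$, with one foot on each side of the foot of $w$.

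After surgery along $w$, the band $w^*$ slides to the band dual to $w$. A band followed by its dual forms a tube, so attaching $w$ and $w^*$ stabilises $\K$. The union of the arcs and bands now has $f_2-1$ components and exactly one cycle, formed by $w^*$ and part of $a$. Cut $a$ as in (1), between the foot of $w$ and a foot of $w^*$. This breaks the cycle without disconnecting anything, and leaves a flat forest with $f_2-1$ components.
\end{proof}

\begin{prop}\label{efficient}
Let $J$ be a knot with a $b$-bridge position, and let $r\geq0$. Then $J\#\overline J$ bounds a ribbon $\Z$-surface $\K$ of genus $g=2b-2+r$ with $\mu(\K)=1$ and $\pb(\K)=2g+1$. Moreover, $\K$ is an $r$-fold stabilisation of a $\Z$-surface.
\end{prop}
\begin{proof}
Start with Example \ref{halfspun}, and apply Lemma \ref{reduce}(2) $b-1$ times in each sector. We obtain a surface of genus $2b-2$ with a position of type $(1,1)$. It has a single minimum, so its group is generated by one meridian and is infinite cyclic. Applying (1) and then (2) stabilises the surface and preserves the type $(1,1)$. Do this $r$ times and use \eqref{euler}.
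\end{proof}

\section{Doubles and knot Floer homology}\label{doubles}
In this section we show that the double of a surface with few minima is close to a stabilised disk. We then collect the facts about knot Floer homology which we use to rule this out.

\subsection{Cobordisms and doubles}
A \emph{cobordism} $G:K\to K'$ between knots is a connected oriented surface in $S^3\times I$ which, near $\{\infty\}\times I$, is the product of a fixed trivial arc with $I$. Any connected cobordism can be put in this form by straightening an arc joining its ends. We use three operations.
\begin{itemize}
\item Removing the product neighbourhood of $\{\infty\}\times I$ leaves a surface $[G]\subset B^3\times I=B^4$, bounded by $K'\#\overline K$.
\item Reflecting $I$ and reversing the orientation of $G$ gives the \emph{reverse} $G^\dagger:K'\to K$.
\item Placing $G_1:K_1\to K_1'$ beside $G_2:K_2\to K_2'$ gives $G_1\natural G_2:K_1\#K_2\to K_1'\#K_2'$.
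\end{itemize}
The \emph{double} of a surface is $D(\K)=\K\natural\overline\K$. There are diffeomorphisms of pairs $\overline{[G]}\cong[G^\dagger]$ and $[G_1\natural G_2]\cong[G_1]\natural[G_2]$, so
\begin{equation}\label{double}
D([G])\cong[G\natural G^\dagger].
\end{equation}

\begin{defn}
Let $\delta(\K)$ be the least $d$ such that some $d$-fold stabilisation of $\K$ can also be obtained from a disk by stabilisations. We set $\delta(\K)=\infty$ if there is no such $d$.
\end{defn}

This is a diffeomorphism invariant of $(B^4,\K)$. If $\K'$ is a $k$-fold stabilisation of $\K$, then
\begin{equation}\label{lipschitz}
\delta(\K)\leq\delta(\K')+k.
\end{equation}
The proof of the next proposition is the doubling argument of \cite[Section 4]{JMZ1}.

\begin{prop}\label{doubling}
Every surface satisfies $\delta(D(\K))\leq\mu(\K)-1$.
\end{prop}
\begin{proof}
Present $\K$ with $m=\mu(\K)$ minima, followed by $s$ saddles, followed by $M$ maxima. Let $K=\partial\K$. Puncture $\K$ at one minimum and straighten an ascending arc from the puncture to $K$. This writes $\K\cong[T]$ for a cobordism $T$ from the unknot to $K$. Then $D(\K)\cong[T\circ T^\dagger]$, where the composite runs from $K$ to the unknot and back to $K$. In order, it consists of
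\begin{enumerate}
\item $M$ births and $s$ bands,
\item the deaths of $m-1$ unknots, followed by the births of the same unknots,
\item the $s$ dual bands and $M$ deaths.
\end{enumerate}
Join each death in (2) to the corresponding birth by a tube. After these $m-1$ stabilisations, part (2) is a product. Each band and its dual now form a tube. So the stabilised cobordism is obtained by attaching $s$ tubes to the disjoint union of $K\times I$ and $M$ spheres. It is connected, so $M$ of these tubes join the components into one annulus. The remaining tubes are stabilisations of this annulus, and applying $[\,\cdot\,]$ to an annulus gives a disk.
\end{proof}

\subsection{Cobordism maps}
Let $C(K)$ be the knot Floer complex of $K$. It is a finitely generated free bigraded complex over $\F[U,V]$, where $U$ and $V$ have degrees $(-2,0)$ and $(0,-2)$. After inverting $U$ and $V$, its homology is $\F[U^{\pm1},V^{\pm1}]$, with $1$ in degree $(0,0)$. We write $\HFK(K)$ for the $\F[V]$-module $H_*(C(K)/U)$.

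Decorate a cobordism $G:K\to K'$ so that its $\mathbf w$-region is a strip along $\{\infty\}\times I$ and its $\mathbf z$-region is everything else. Zemke \cite{Z1} assigns to it a map $F_G:C(K)\to C(K')$, well defined up to homotopy. We use the same symbol for the induced maps on homology, and we need the following properties.
\begin{enumerate}
\item[(F1)] After inverting $U$ and $V$, the map on homology is multiplication by $V^{g(G)}$ \cite{Z2}.
\item[(F2)] If $G'$ is a stabilisation of $G$ away from the strip, then $F_{G'}=V\cdot F_G$ on $\HFK$ \cite[Lemma 3.1]{JMZ1}.
\item[(F3)] There are homotopy equivalences $C(K_1\#K_2)\simeq C(K_1)\otimes C(K_2)$ under which $F_{G_1\natural G_2}$ corresponds to $F_{G_1}\otimes F_{G_2}$.
\end{enumerate}
The equivalences in (F3) are the maps of the connected sum cobordisms in \cite[Section 5]{Z3}. These cobordisms are formed near $\infty$, where $G_1$ and $G_2$ are products. They therefore commute with $G_1$ and $G_2$, and the statement about maps follows from functoriality.

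\subsection{L-space knots}
Let $K$ be a knot with a positive L-space surgery. Normalise its Alexander polynomial to be a polynomial with constant term $1$. Then
$$\frac{\Delta_K(t)}{1-t}=\sum_{i\geq0}t^{\gamma_i},\qquad 0=\gamma_0<\gamma_1<\cdots,$$
and we put
$$j_K(i)=g(K)-\gamma_i+i.$$
By \cite{OS}, $C(K)$ is the staircase complex determined by $\Delta_K$. Explicitly, it is a free resolution of the monomial ideal
$$\mathcal I_K=\big(U^iV^{j_K(i)}:i\geq0\big)\subset\F[U,V],$$
and this inclusion is the localisation map on homology. For example, $T_{3,4}$ has $(\gamma_i)=(0,3,4,6,7,\ldots)$ and ideal $(V^3,UV,U^3)$.

Since $U$ acts injectively on $\mathcal I_K$, there is a natural identification $\HFK(K)=\mathcal I_K/U\mathcal I_K$. Let $x_i^K$ be the class of $U^iV^{j_K(i)}$. Sorting monomials by their power of $U$, we see that $\HFK(K)$ is the direct sum of the cyclic modules generated by the $x_i^K$, and that
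\begin{equation}\label{summands}
\F[V]\,x_0^K\cong\F[V],\qquad \F[V]\,x_i^K\cong\F[V]/(V^{\gamma_i-\gamma_{i-1}-1})\quad(i\geq1).
\end{equation}

\begin{lem}\label{sharp}
Let $G:K\to K'$ be a cobordism between knots with positive L-space surgeries. If $j_{K'}(i)=j_K(i)+g(G)$, then $F_G(x_i^K)=x_i^{K'}$.
\end{lem}
\begin{proof}
Both ideals inject into their localisations. By (F1), the map $\mathcal I_K\to\mathcal I_{K'}$ is multiplication by $V^{g(G)}$. Now reduce modulo $U$.
\end{proof}

\section{A cobordism which is sharp in both directions}\label{cobordism}
In this section we construct a cobordism $G$ such that Lemma \ref{sharp} applies to $G$ for one value of $i$, and to $G^\dagger$ for another. We then use it to bound $\delta$.

\subsection{Torus knots}
The following cobordism is a case of the results of \cite{Fel}. We include a direct construction.

\begin{lem}\label{torus}
There is a genus $5$ cobordism $G_0:T_{2,51}\to T_{3,31}$ whose only critical points are ten saddles.
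\end{lem}
\begin{proof}
In the 3-strand braid group, the full twist $\Omega=(\sigma_1\sigma_2)^3=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ is central. Hence
$$\Omega\,\sigma_1^n\sigma_2=\sigma_1^{n+2}\sigma_2\sigma_1^2\sigma_2^2.$$
Deleting one letter gives
$$\sigma_1^{n+2}\sigma_2\sigma_1\sigma_2^2=\sigma_1^{n+4}\sigma_2\sigma_1,$$
which is conjugate to $\sigma_1^{n+5}\sigma_2$. So a single oriented band relates the closures of $\Omega^k\sigma_1^n\sigma_2$ and $\Omega^{k-1}\sigma_1^{n+5}\sigma_2$. Ten such bands relate the closure $T_{3,31}$ of $\Omega^{10}\sigma_1\sigma_2$ to the closure $T_{2,51}$ of $\sigma_1^{51}\sigma_2$. The resulting surface has no extrema, so it is connected, and its Euler characteristic is $-10$.
\end{proof}

\subsection{Cabling}
Fix $p\geq1$ and put $q=60p+1$. Let $A$ and $B$ be the $(p,q)$-cables of $T_{2,51}$ and $T_{3,31}$ respectively, where $p$ is the longitudinal winding number.

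\begin{prop}\label{cable}
There is a genus $5p$ cobordism $G:A\to B$ whose only critical points are saddles. It satisfies
$$F_G(x_0^A)=x_0^B,\qquad F_{G^\dagger}(x_{10}^B)=x_{10}^A,$$
and $x_{10}^A$ generates a direct summand $\F[V]/(V^{2p-1})$ of $\HFK(A)$.
\end{prop}
\begin{proof}
The Seifert framings of the two ends of $G_0$ extend to a trivialisation $G_0\times D^2$ of a tubular neighbourhood. Choose a map $\theta:G_0\to S^1$ which restricts to an orientation preserving diffeomorphism on each of the two knots. For small $\varepsilon>0$, set
$$G=\{(x,z)\in G_0\times D^2: z^p=\varepsilon^p\theta(x)^q\}.$$
This is a connected $p$-fold cover of $G_0$ with ends $A$ and $B$, so it has genus $5p$. It is locally a small perturbation of $G_0$, so it has only saddles. We straighten an ascending arc by a level preserving isotopy.

The two companions have genus $25$ and $30$. Since $q\geq p(2\cdot30-1)$, both cables have positive L-space surgeries \cite{Hed}. The genus formula for cables gives $g(B)=g(A)+5p$. For any knot $K$, the cabling formula for the Alexander polynomial reads
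$$\frac{\Delta_{K_{p,q}}(t)}{1-t}=\frac{\Delta_K(t^p)}{1-t^p}\,\big(1+t^q+\cdots+t^{(p-1)q}\big).$$
For a torus knot $T_{a,b}$, the $\gamma_i$ enumerate the semigroup generated by $a$ and $b$. Since $q>30p$, it follows that $\gamma_i(A)=2pi$ and $\gamma_i(B)=3pi$ for $0\leq i\leq10$. In this range,
$$j_B(i)-j_A(i)=5p-pi.$$
The difference is $5p$ when $i=0$, and $-5p$ when $i=10$. Apply Lemma \ref{sharp} to $G$ and to $G^\dagger$. The last claim follows from \eqref{summands}.
\end{proof}

\subsection{The main calculation}
Let $J=A\#B$, and define
$$\mathcal S=[G\natural G^\dagger].$$
This is a surface of genus $10p$ bounded by $J\#\overline J$.

\begin{prop}\label{calculation}
$\delta(D(\mathcal S))\geq2p-1$.
\end{prop}
\begin{proof}
By \eqref{double}, $D(\mathcal S)\cong[\Gamma]$, where
$$\Gamma=G\natural G^\dagger\natural G^\dagger\natural G:\ A\#B\#B\#A\longrightarrow B\#A\#A\#B$$
has genus $20p$. Suppose a $d$-fold stabilisation of $[\Gamma]$ is obtained from a disk by stabilisations. Comparing genera, the disk is stabilised $d+20p$ times. Gluing back the neighbourhood of $\{\infty\}\times I$ turns the disk into a concordance $R$ with the same ends as $\Gamma$. All of the tubes avoid this neighbourhood, so (F2) gives
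\begin{equation}\label{divisible}
V^dF_\Gamma=V^{d+20p}F_R\quad\text{on }\HFK.
\end{equation}

The ring $\F[V]$ is a principal ideal domain. By (F3) and the K\"unneth theorem, the tensor product of the modules $\HFK$ of four knots embeds naturally in $\HFK$ of their connected sum, and its image is a direct summand. Consider the classes
$$x=x_0^A\otimes x_{10}^B\otimes x_{10}^B\otimes x_0^A,\qquad y=x_0^B\otimes x_{10}^A\otimes x_{10}^A\otimes x_0^B.$$
By Proposition \ref{cable}, $F_\Gamma(x)=y$, and $y$ generates a direct summand isomorphic to $\F[V]/(V^{2p-1})$. Evaluate \eqref{divisible} on $x$ and project to this summand. We obtain
$$V^d=V^{d+20p}\,h\quad\text{in }\F[V]/(V^{2p-1})$$
for some $h$. The element $1-V^{20p}h$ is a unit in this ring. Hence $V^d=0$, and $d\geq2p-1$.
\end{proof}

\section{Topological isotopy}\label{topological}
In this section we show that a sufficiently stabilised $\Z$-surface is determined topologically by its boundary and its genus. We follow the cancellation strategy which Conway and Powell \cite{CP} use for knots with trivial Alexander polynomial.

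\subsection{Intersection forms and cancellation}
Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. Let $\K$ be a $\Z$-surface of genus $g$ with boundary $K$ and exterior $E$. We recall some facts from \cite{CP}. The module $H_2(E;\Lambda)$ is free of rank $2g$, and carries a hermitian intersection form $\lambda$. The cokernel of the adjoint of $\lambda$ is
$$H_1(\partial E;\Lambda)=\mathcal A\oplus(\Lambda/(1-t))^{2g},$$
where $\mathcal A$ is the Alexander module of $K$. Since $1-t$ acts invertibly on $\mathcal A$, an isometry between the forms of two such surfaces induces an automorphism of $\mathcal A$.

Every stabilisation of a $\Z$-surface is a connected sum with an unknotted torus \cite{Boy,BS}. It adds to $\lambda$ the orthogonal summand
$$\begin{pmatrix}0&1-t\\1-t^{-1}&0\end{pmatrix},$$
and does not affect the summand $\mathcal A$ of the cokernel.

\begin{theorem}[Conway--Powell {\cite[Theorem 1.3]{CP}}]\label{CPthm}
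Let $\K_0,\K_1\subset B^4$ be $\Z$-surfaces with the same genus and boundary. If some isometry between their intersection forms induces the identity on $\mathcal A$, then they are topologically isotopic rel boundary.
\end{theorem}

We also need a cancellation theorem for quadratic forms which may be singular. Let $(P,\psi)$ be an $\epsilon$-hermitian module with a quadratic refinement. An \emph{elementary transvection} is one of the standard isometries associated with a unimodular isotropic vector $e$ and a vector $u$ orthogonal to $e$. It changes a vector $v$ by a linear combination of $e$ and $u$, with coefficients linear in the pairings of $v$ with $e$ and $u$. It therefore changes any element of the dual module by an element in the image of the adjoint of $\psi$. In other words, it acts trivially on the cokernel of the adjoint.

\begin{theorem}[Magurn--van der Kallen--Vaserstein {\cite[Section 8]{MKV}}]\label{Witt}
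If a quadratic module over $\Lambda$ contains five mutually orthogonal hyperbolic planes, then the group generated by elementary transvections acts transitively on its hyperbolic pairs.
\end{theorem}

The hypothesis in \cite{MKV} is that the Witt index exceeds the absolute stable rank of the ring by at least $2$. The ring $\Lambda$ is noetherian of dimension $2$, so its absolute stable rank is at most $3$.

\subsection{A criterion for topological isotopy}

\begin{prop}\label{criterion}
Let $\K_0$ and $\K_1$ be $\Z$-surfaces with the same genus and boundary. If $\K_0$ is a $5$-fold stabilisation of a $\Z$-surface, then $\K_0$ and $\K_1$ are topologically isotopic rel boundary.
\end{prop}
\begin{proof}
Let $\lambda_0,\lambda_1$ be the intersection forms. They vanish at $t=1$, because integral intersection numbers in $B^4$ are zero. So $\lambda_i=(1-t)\psi_i$, where $\psi_i$ is $\epsilon$-hermitian for $\epsilon=-t^{-1}$. Multiplication by $1-t$ identifies the cokernel of the adjoint of $\psi_i$ with $(1-t)H_1(\partial E;\Lambda)=\mathcal A$.

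The map $a\mapsto\epsilon\bar a$ sends $t^k$ to $-t^{-1-k}$, so it pairs off the monomials. Hence $a\mapsto a+\epsilon\bar a$ induces a bijection from $\Lambda/\{b-\epsilon\bar b\}$ to $\{a:a=\epsilon\bar a\}$. Each $\psi_i$ therefore has a unique quadratic refinement, and isometries preserve it. A stabilisation adds a hyperbolic plane $\mathbb H$ to $\psi_i$. In particular, $\psi_0$ contains five orthogonal hyperbolic planes.

Two surfaces in $B^4$ with the same boundary become smoothly isotopic rel boundary after stabilisations \cite{BS}; see also \cite{JZ}. For some $k$ we therefore have an isometry
$$\Phi:\psi_1\oplus\mathbb H^k\longrightarrow\psi_0\oplus\mathbb H^k.$$
It is induced by a diffeomorphism which is the identity on $S^3$, so it induces the identity on $\mathcal A$.

If $k>0$, use Theorem \ref{Witt} to compose $\Phi$ with elementary transvections, so that it carries the last copy of $\mathbb H$ to the last copy of $\mathbb H$. Restricting to orthogonal complements lowers $k$ by one. Neither step changes the induced map on $\mathcal A$. By induction there is an isometry $\psi_1\to\psi_0$ inducing the identity on $\mathcal A$. It is also an isometry $\lambda_1\to\lambda_0$, so Theorem \ref{CPthm} applies.
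\end{proof}

\section{The exotic pairs}\label{proofs}
In this section we assemble the two surfaces, and then comment on the scope of the argument.

\begin{proof}[Proof of Theorems \ref{main} and \ref{minima}]
Let $J=A\#B$ and $\mathcal S$ be as in section \ref{cobordism}, and let $g=10p+6$.

\emph{Step 1: the surface $\K_0$.} The companions of $A$ and $B$ have bridge numbers $2$ and $3$. So $A$ and $B$ have bridge positions with $2p$ and $3p$ bridges, and $J$ has one with $b=5p-1$ bridges. Apply Proposition \ref{efficient} with $r=10$. We obtain a ribbon $\Z$-surface $\K_0$ of genus $2b+8=g$, bounded by $J\#\overline J$, with
$$\mu(\K_0)=1,\qquad\pb(\K_0)=2g+1.$$

\emph{Step 2: the surface $\K_1$.} The exterior of a cable knot is the union of the companion's exterior and a solid torus along an annulus. The groups of $A$ and $B$ are therefore generated by three elements each, and the group of $J$ by six. Since $G\natural G^\dagger$ has only saddles, its exterior is built from a collar on the exterior of $J$ by attaching 2-handles. So $\pi_1(B^4-\mathcal S)$ has generators $a_1,\ldots,a_6$.

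Let $m$ be a meridian. Stabilising along an arc representing $a_i$ imposes the relation $m=a_ima_i^{-1}$ \cite{Boy}. Let $\K_1$ be the result of these six stabilisations. In its group, $m$ is both central and a normal generator, so $\K_1$ is a $\Z$-surface. It has genus $g$ and boundary $J\#\overline J$. It is ribbon, because it is obtained from the disk of Example \ref{halfspun} by attaching bands.

\emph{Step 3: topological isotopy.} The surface $\K_0$ is a $10$-fold stabilisation of a $\Z$-surface. By Proposition \ref{criterion}, $\K_0$ and $\K_1$ are topologically isotopic rel boundary.

\emph{Step 4: the lower bounds.} The double $D(\K_1)$ is a $12$-fold stabilisation of $D(\mathcal S)$. Combining Proposition \ref{calculation}, inequality \eqref{lipschitz} and Proposition \ref{doubling}, we have
$$2p-1\leq\delta(D(\mathcal S))\leq\delta(D(\K_1))+12\leq\mu(\K_1)+11.$$
Thus $\mu(\K_1)\geq2p-12$. Finally, Proposition \ref{lower} gives
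$$\pb(\K_1)\geq2g-1+\tfrac32(2p-12)=2g+3p-19,$$
as required.
\end{proof}

\begin{remark}
The disk of Example \ref{halfspun} has a ribbon presentation with $b$ minima, so $\mu(\K_1)\leq5p-1$. The lower bound of Theorem \ref{minima} therefore has the correct order of growth for these surfaces.
\end{remark}

\begin{remark}
The boundary knot in Theorem \ref{main} varies with $p$. We do not know whether $\pb$ or $\mu$ can be unbounded on a single topological isotopy class. The present argument cannot show this, since the torsion in $\HFK$ of a fixed knot has bounded order.

We also do not prove the analogue of Theorem \ref{main} for the complexity of pseudo-trisections of 4-manifolds. In that setting the role of a tube is played by a summand $S^2\times S^2$, which makes the ordinary Heegaard Floer map vanish instead of multiplying it by a variable.
\end{remark}

\end{document}
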